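\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\capa}{cap}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\begin{center}
{\Large\bf Chains of horocycles and harmonic diffeomorphisms\\[2mm]
from the complex plane onto a Hadamard surface.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} We give a short proof of the theorem of G\'alvez and
Rosenberg that a Hadamard surface $\M$ with curvature at most a negative constant is the
image of $\C$ under a harmonic diffeomorphism. We obtain a parabolic entire minimal graph
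in $\M\times\R$ as a limit of bounded minimal graphs over geodesic disks, whose conjugate
functions are trapped between Busemann functions. No Dirichlet problem with infinite data
or on an unbounded domain is solved.}

\section{Introduction.}

Collin and Rosenberg \cite{CR} disproved a conjecture of Schoen and Yau by finding a
harmonic diffeomorphism from $\C$ onto the hyperbolic plane. G\'alvez and Rosenberg
\cite{GR} showed that the target can be any complete simply connected surface $\M$ with
curvature at most a negative constant. Here we give a simpler proof of their theorem,
under the same hypothesis (Theorem \ref{main}).

Both papers construct an entire minimal graph which is conformally $\C$. Their method,
also followed in \cite{MRR2}, is the only one we know of. One first proves a
Jenkins--Serrin theorem for ideal polygons, using a maximum principle for unbounded
domains. One then attaches quadrilaterals to a polygon, perturbs it, and checks the
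Jenkins--Serrin inequalities for all inscribed polygons. Finally, a flux estimate along
level curves shows that the new solution is close to the old one.

We keep their sequence of perturbed polygons, but we do without the Jenkins--Serrin
theorem, the inscribed polygons and the comparison of successive solutions. We describe a
polygon by a closed chain of tangent horocycles. Instead of prescribing infinite boundary
values, we ask that the conjugate function of a solution lie between the Busemann
functions of the chain, up to a small error. One integration by parts gives such solutions
on large disks. The condition bounds the gradient, and makes the capacity small, on a given
compact subset of the polygon. Moreover, a solution which satisfies it for an extended
chain automatically satisfies it for the original one. The theorem then follows by taking a
convergent subsequence.

The conjugate function goes back to \cite{JS,Ca}, and the correspondence between infinite
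boundary values and its lines of slope one is studied in \cite{AF}. Lemma \ref{compact} is
a form of Mazet's divergence line argument \cite{MRR1,MRR2}. Inequality (\ref{stokes}) is
an approximate version of the duality between least gradient problems and optimal transport
(see \cite{G}). Lemma \ref{L} is \cite[Lemma 4.2]{GR}, with a shorter proof. No result of
\cite{CR} or \cite{GR} is assumed; the classical facts we use are stated in Section 2.

We do not address the question, raised in \cite{GR}, of whether negative curvature alone
is sufficient.

\section{Preliminaries.}

After rescaling, we may suppose that $\M$ has curvature at most $-1$. We orient $\M$, fix
$p_0\in\M$, and write $B_r$ for the open disk of radius $r$ about $p_0$. The ideal boundary
$\M(\infty)$ is identified with the unit tangent circle at $p_0$, where we measure its
arcs.

For $\xi\in\M(\infty)$, let $x(R)$ be the point at distance $R$ on the ray from $p_0$ to
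$\xi$. The Busemann function
$$b_\xi(p)=\lim_{R\to\infty}\big(d(p,x(R))-R\big)$$
is convex and $1$-Lipschitz, and the limit is uniform on compact sets. Along any geodesic
running towards $\xi$ it decreases with unit speed. A horocycle $H$ with center $\xi$ is
the zero set of a function $b_H=b_\xi+c$, $c\in\R$. We need the following standard facts
\cite{EO,B}.
\begin{enumerate}
\item[(a)] Distinct points $\xi,\eta\in\M(\infty)$ are joined by a unique geodesic, which
is exactly the set where $b_\xi+b_\eta$ attains its minimum.
\item[(b)] If two geodesics end at $\xi$, the distance to one of them tends to zero as one
goes to $\xi$ along the other.
\item[(c)] The function $\exp\big(\frac12\min(b_\xi+b_\eta)\big)$, extended by zero for
$\xi=\eta$, is a distance on $\M(\infty)$ inducing its usual topology. In particular,
$\min(b_\xi+b_\eta)$ is continuous for $\xi\ne\eta$, and it tends to $-\infty$ uniformly as
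the angle between $\xi$ and $\eta$ tends to zero.
\end{enumerate}

The signed distance between horocycles with distinct centers is
$|HH'|=\min(b_H+b_{H'})$. They are tangent when it vanishes. If the centers of
$H_1,H_2,H_3,H_4$ are distinct and in cyclic order (in either direction), then
\begin{equation}\label{cross}
|H_1H_3|+|H_2H_4|>|H_1H_2|+|H_3H_4|.
\end{equation}
Indeed, let $q$ be the point where the diagonals of this ideal quadrilateral cross. By (a),
the left side is $\sum_i b_{H_i}(q)$. This exceeds the right side because $q$ is not on a
side of the quadrilateral.

A {\it solution} is a smooth function $u$ on a domain of $\M$ whose graph in $\M\times\R$
is minimal, that is,
$$\operatorname{div}X=0,\qquad\mbox{where}\quad X=\nabla u/W,\quad W=\sqrt{1+|\nabla u|^2}.$$
Let $J$ be the rotation by $\pi/2$. A solution on a disk has a {\it conjugate} $\psi$,
determined up to a constant by $\nabla\psi=JX$. Since $|\nabla\psi|<1$ and disks are
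convex, $\psi$ is $1$-Lipschitz. We use three classical results.
\begin{enumerate}
\item[(d)] For piecewise constant data on $\partial B_R$ with finitely many jumps, there is
a bounded solution on $B_R$ which takes these values continuously away from the jumps
(\cite{P}, \cite[\S3]{MRR1}).
\item[(e)] A sequence of solutions which vanish at a fixed point and have locally uniformly
bounded gradients has a subsequence converging smoothly on compact sets. This is elliptic
regularity.
\item[(f)] For each compact $K\subset\M$ there is a constant which bounds, over $K$, the
second fundamental form of the graph of every solution defined on the $1$-neighborhood of
$K$. This is Schoen's estimate \cite{S}, since minimal graphs are stable and vertical
translations are isometries.
\end{enumerate}

A {\it null line} of a $1$-Lipschitz function $\psi:\M\to\R$ is a complete unit speed
geodesic $\sigma$ with $\psi(\sigma(s))=\psi(\sigma(0))+s$ for all $s$. Two null lines
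which meet must coincide. For if $\sigma(0)=\tau(0)$, then
$2=\psi(\sigma(1))-\psi(\tau(-1))\le d(\sigma(1),\tau(-1))$, which excludes a corner at
the common point.

\begin{lem}\label{compact}
Let $u_j$ be solutions on disks $B_{R_j}$, $R_j\to\infty$, with conjugates $\psi_j$
converging locally uniformly to $\psi$, and let $p_j\to p\in\M$. Along a subsequence, the
graphs of $u_j-u_j(p_j)$, based at $(p_j,0)$, converge to a complete connected immersed
minimal surface $\Sigma$ through $(p,0)$, and one of the following holds:
\begin{enumerate}
\item[(i)] $|\nabla u_j(p_j)|$ is bounded, and $\Sigma$ projects onto an open subset of
$\M$ on which $\psi$ is smooth and $|\nabla\psi|<1$;
\item[(ii)] a null line of $\psi$ passes through $p$.
\end{enumerate}
\end{lem}

\begin{proof}
By (f), the graphs have uniformly bounded curvature on intrinsic balls of any fixed radius
about the base points. This gives a complete limit $\Sigma$ in the usual pointed sense:
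each compact piece of $\Sigma$ is a smooth limit of immersions into the graphs. The
vertical component of the limit of the upward normals is a nonnegative Jacobi function on
$\Sigma$. By the strong maximum principle, it is positive or identically zero.

In the first case $\Sigma$ is locally the graph of a smooth limit of the functions
$u_j-u_j(p_j)$, and (i) follows. In the second case $\Sigma$ is vertical, minimal and
complete, so it is $\sigma\times\R$ for a complete geodesic $\sigma$ through $p$. Consider
curves in the graphs converging to a compact arc of $\sigma\times\{0\}$. Along their
projections, $X_j=\nabla u_j/W_j$ converges to a unit normal of $\sigma$, so
$\nabla\psi_j=JX_j$ converges to a unit tangent. Integrating, we see that $\sigma$,
suitably oriented, is a null line.
\end{proof}

Finally, let $u$ be a solution on $\Omega$ and let $K\subset\Omega$ be compact. We denote
by $\capa_u(K)$ the infimum of the Dirichlet integral on the graph,
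$$E_u(f)=\int_\Omega\Big(W|\nabla f|^2-\frac{\langle\nabla u,\nabla f\rangle^2}{W}\Big),$$
over Lipschitz functions $f$ with compact support in $\Omega$ and $f=1$ on $K$. This
capacity is a conformal invariant, and closed disks in the unit disk have positive
capacity. Hence, by uniformization, the graph of a solution on $\M$ is conformally $\C$ if
some closed disk has capacity zero.

\section{Minimal graphs adapted to a chain.}

A {\it chain} $\ch$ is a sequence of horocycles $H_1,\dots,H_{2n}$, $n\ge1$, indexed modulo
$2n$, with distinct centers $\xi_1,\dots,\xi_{2n}$ in counter-clockwise order, such that
\begin{enumerate}
\item $|H_iH_{i+1}|=0$ for all $i$,
\item $|H_iH_j|>0$ whenever $i-j$ is odd and $H_i,H_j$ are not consecutive.
\end{enumerate}
We write $b_i=b_{H_i}$, and $\gamma_i$ for the geodesic joining $\xi_i$ and $\xi_{i+1}$.
Thus $b_i+b_{i+1}=0$ on $\gamma_i$. For $n\ge2$, the {\it polygon} of $\ch$ is the open
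convex domain $D$ with sides $\gamma_1,\dots,\gamma_{2n}$.

Given $\eps>0$, we say that a solution on $B_R$, $1/\eps\le R\le\infty$, is
{\it $\eps$-adapted} to $\ch$ if it has a conjugate $\psi$ such that
\begin{equation}\label{adapted}
(-1)^i\psi+b_i\ge-\eps\quad\mbox{on }B_{1/\eps},\qquad i=1,\dots,2n.
\end{equation}
This condition becomes stronger as $\eps$ decreases.

\begin{pro}\label{exist}
For every chain $\ch$ and every $\eps>0$ there is a solution which is $\eps$-adapted to
$\ch$.
\end{pro}

\begin{proof}
The function $\varphi=\max_{i\ \rm even}(-b_i)$ is $1$-Lipschitz. Since $b_i+b_j\ge0$
whenever $i-j$ is odd, it satisfies
\begin{equation}\label{phi}
(-1)^i\varphi+b_i\ge0\qquad\mbox{for all }i.
\end{equation}
Let $x_i\in\partial B_R$ be the point on the ray from $p_0$ to $\xi_i$, and put
$T=R\Area(B_R)$. Let $u$ be the solution on $B_R$ given by (d) with the value $T$ on the
arcs from $x_i$ to $x_{i+1}$ for $i$ odd, and $0$ on the other arcs. Its conjugate $\psi$
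extends to a $1$-Lipschitz function on the closed disk. For $\rho<R$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_{\partial B_\rho}u\,d(\varphi-\psi)
=\int_{B_\rho}\langle J\nabla u,\nabla\varphi-JX\rangle
\le\int_{B_\rho}\Big(W-\frac{|\nabla u|^2}{W}\Big)
=\int_{B_\rho}\frac1W\le\Area(B_R).
\end{equation}
Let $\rho\to R$. As functions of the polar angle, $u$ converges boundedly almost everywhere
to its boundary values, and $\varphi-\psi$ converges uniformly with bounded derivative. So
the left side of (\ref{stokes}) tends to $T\sum_i(-1)^i(\varphi-\psi)(x_i)$. Setting
$e_i=(-1)^i\psi(x_i)+b_i(x_i)$ and using (\ref{phi}), we obtain
\begin{equation}\label{sum}
\sum_ie_i\ge-1/R.
\end{equation}

Now let $R\to\infty$. By the definition of the Busemann functions,
$d(p,x_i)+b_i(x_i)\to b_i(p)$. Since $\psi$ is $1$-Lipschitz,
\begin{equation}\label{lower}
(-1)^i\psi(p)+b_i(p)\ge(-1)^i\psi(x_i)-d(p,x_i)+b_i(p)=e_i+o(1),
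\end{equation}
uniformly for $p$ in compact sets. Adding these inequalities for $i$ and $i+1$ at a fixed
point of $\gamma_i$, we get $e_i+e_{i+1}\le o(1)$. Together with (\ref{sum}), this forces
$e_i+e_{i+1}\to0$ for every $i$. Choose the additive constant in $\psi$ so that $e_1=0$.
Then every $e_i$ tends to zero, and (\ref{lower}) gives (\ref{adapted}) for large $R$.
\end{proof}

\begin{pro}\label{limit}
Let $\ch$ be a chain whose polygon $D$ contains $p_0$, and let $u_j$ be $\eps_j$-adapted to
$\ch$, with $\eps_j\to0$. Then a subsequence of $u_j-u_j(p_0)$ converges smoothly on
compact subsets of $D$ to a solution $u$ on $D$, and $\capa_u(K)=0$ for every compact
$K\subset D$.
\end{pro}

\begin{proof}
The conjugates in (\ref{adapted}) are bounded at $p_0$. Hence a subsequence converges
locally uniformly to a $1$-Lipschitz function $\psi$ on $\M$ with $(-1)^i\psi+b_i\ge0$ for
all $i$. On $\gamma_i$ the inequalities for $i$ and $i+1$ add up to $0\ge0$, so both are
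equalities there. In particular, the sides of $D$ are null lines.

First we show that no null line $\sigma$ meets $D$. Such a line could not meet a side, so
it would lie in $D$ and join two vertices $\xi_i,\xi_k$ which are not consecutive. The
Lipschitz function $(-1)^i\psi+b_i$ vanishes on $\gamma_i$, so by (b) it tends to zero as
one goes to $\xi_i$ along $\sigma$. It is affine along $\sigma$, hence it vanishes on
$\sigma$. The same holds for $k$. Thus, on $\sigma$,
$$|H_iH_k|=b_i+b_k=-\big((-1)^i+(-1)^k\big)\psi.$$
As $\psi$ is not constant on $\sigma$, it follows that $i-k$ is odd and $|H_iH_k|=0$. This
contradicts the definition of a chain.

Therefore alternative (i) of Lemma \ref{compact} holds whenever $p\in D$. So the gradients
$\nabla u_j$ are locally uniformly bounded in $D$, and (e) gives the limit $u$. Now apply
the Lemma with $p_j=p_0$. The projection of $\Sigma$ is connected and contains $p_0$. It
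avoids the sides of $D$, because $|\nabla\psi|<1$ on it. Hence it lies in $D$, and $\Sigma$
is immersed in the graph of $u$. Since $\Sigma$ is complete, the graph of $u$ is complete.

Next we estimate the area of this graph. Let $r\ge1$ and $v=\max(-r,\min(u,r))$, and let
$\eta:\M\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B_r$ and to $0$ outside $B_{r+1}$. Let
$Q\subset D$ be the union of the $2n$ geodesic triangles $p_0x_ix_{i+1}$, with $x_i$ at
distance $R$ on the ray from $p_0$ to $\xi_i$. By Gauss--Bonnet, $\Area(Q)\le2n\pi$. Each
of the $2n$ sides of $Q$ meets $B_{r+1}$ in length at most $2(r+1)$. Since
$\operatorname{div}X=0$ and $|X|<1$, we have, with $\nu$ the outer normal,
$$\int_Q\eta\langle X,\nabla v\rangle
=\int_{\partial Q}\eta v\langle X,\nu\rangle-\int_Qv\langle X,\nabla\eta\rangle
\le4nr(r+1)+2n\pi r.$$
Moreover, $\langle X,\nabla v\rangle\ge0$ almost everywhere, and
$W=1/W+\langle X,\nabla v\rangle$ where $|u|<r$. As $R\to\infty$ the sets $Q$ exhaust $D$,
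so
$$\int_{D\cap B_r\cap\{|u|<r\}}W\le2n\pi+4nr(r+1)+2n\pi r\le Cr^2,$$
with $C$ independent of $r$.

Thus, if $\varrho$ denotes the intrinsic distance to $(p_0,0)$ on the graph, the ball
$\{\varrho<r\}$ has area at most $Cr^2$. We conclude with the usual logarithmic cutoff
\cite{CY}. The function $f_r=\max\big(0,\min(1,2-\log\varrho/\log r)\big)$ has compact
support, by completeness, and it equals $1$ over $K$ for large $r$. Summing over dyadic
annuli gives $E_u(f_r)=O(1/\log r)$, so $\capa_u(K)=0$.
\end{proof}

\begin{cor}\label{small}
Let $\ch$ and $D$ be as in Proposition \ref{limit}, let $K\subset D$ be compact, and let
$\delta>0$. For all sufficiently small $\eps$, we have $K\subset B_{1/\eps}$, and every
solution $u$ which is $\eps$-adapted to $\ch$ satisfies
$$\sup_K|\nabla u|\le1/\eps\qquad\mbox{and}\qquad\capa_u(K)<\delta.$$
\end{cor}

\begin{proof}
Otherwise there are counterexamples $u_j$ with $\eps_j\to0$, and we pass to the limit $u$
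of Proposition \ref{limit}. Then $|\nabla u_j|$ is bounded on $K$. There is also a
Lipschitz function $f$ with compact support in $D$, equal to $1$ on $K$, with
$E_u(f)<\delta$. Since $E_{u_j}(f)\to E_u(f)$, both inequalities hold for large $j$, a
contradiction.
\end{proof}

\section{Extending a chain.}

We now enlarge a chain by shrinking its horocycles slightly and placing two new ones in
each gap.

\begin{pro}\label{extend}
Given a chain $H_1,\dots,H_{2n}$ and $\eps>0$, there are $t\in(0,\eps)$ and a chain
$H'_1,\dots,H'_{6n}$ such that, for every $i$, $b_{H'_{3i}}=b_i+t$ and the center of
$H'_{3i+1}$ is the midpoint of the arc from $\xi_i$ to $\xi_{i+1}$.
\end{pro}

The centers of the remaining horocycles will be provided by the following Lemma.

\begin{lem}\label{L}
Let $A,H$ be horocycles with distinct centers $\alpha,\xi$, and let $I$ be the open arc
from $\alpha$ to $\xi$. For $\beta\in I$ put $L(\beta)=|AB|-|BH|$, where $B$ is any
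horocycle with center $\beta$. Then $L:I\to\R$ is a homeomorphism.
\end{lem}

\begin{proof}
The value $L(\beta)$ does not depend on $B$. By (c), $L$ is continuous and tends to
$-\infty$ at $\alpha$ and to $+\infty$ at $\xi$. If $\alpha,\beta,\beta',\xi$ are in this
order, (\ref{cross}) gives $|AB'|+|BH|>|AB|+|B'H|$, that is, $L(\beta')>L(\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}]
For $t\ge0$ let $H_i(t)$ be the horocycle $\{b_i+t=0\}$. Let $A_i(t)$ be the horocycle
tangent to $H_i(t)$ whose center is the midpoint of the arc from $\xi_i$ to $\xi_{i+1}$.
Let $L_i$ be the function of Lemma \ref{L} for $A_i(0)$ and $H_{i+1}$. For any horocycle
$B$ with center $\beta$ in its domain,
$$|A_i(t)B|-|BH_{i+1}(t)|=L_i(\beta)-2t.$$
So there is a horocycle $B_i(t)$, with center $L_i^{-1}(2t)$, which is tangent to both
$A_i(t)$ and $H_{i+1}(t)$. In the cyclic sequence
$$\dots,\ H_i(t),\ A_i(t),\ B_i(t),\ H_{i+1}(t),\ \dots$$
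consecutive terms are tangent, and all mutual distances depend continuously on $t$. We give
$H_i(t)$ the index $3i$, which has the parity of $i$.

We claim that, for $t=0$, two terms of opposite parity are at positive distance unless they
are consecutive in this sequence or in the original chain. In these exceptional cases the
distance is zero. To see this, insert the pairs $A_i(0),B_i(0)$ one at a time, and suppose
the claim holds just before $A,B$ are inserted between $H,H'$. Let $Z\ne H$ be a horocycle
already present, of parity opposite to that of $A$. Then $H'$ and $Z$ have opposite parity,
and $H,A,H',Z$ are in cyclic order. Since $|HH'|=|HA|=0$, (\ref{cross}) gives
$$|AZ|>|H'Z|\ge0.$$
The same argument applies to $B$, with $H$ and $H'$ interchanged. This proves the claim.

For small $t>0$ the positive distances remain positive, while
$|H_i(t)H_{i+1}(t)|=2t>0$. Hence the sequence is a chain.
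\end{proof}

\section{Entire minimal graphs.}

We can now prove the theorem of \cite{GR}.

\begin{teo}\label{main}
Let $\M$ be a complete simply connected surface whose Gauss curvature is at most a negative
constant. Then $\M\times\R$ contains an entire minimal graph conformally equivalent to
$\C$, and there is a harmonic diffeomorphism from $\C$ onto $\M$.
\end{teo}

\begin{proof}
Let $\ch_0$ consist of the two horocycles through $p_0$ centered at the ends of a geodesic
through $p_0$. Let $\ch_1$ be an extension of $\ch_0$ given by Proposition \ref{extend},
and put $\eps_0=1$. Its polygon contains $p_0$.

Suppose that the chain $\ch_k$, $k\ge1$, has been defined, with polygon $D_k\ni p_0$. Let
$K_k$ be the closed disk about $p_0$ of radius $\frac12d(p_0,\partial D_k)$. Choose
$\eps_k\le\eps_{k-1}/2$ so that Corollary \ref{small} holds for $\ch_k$, $K_k$ and
$\delta=1/k$. Then let $\ch_{k+1}$ be an extension of $\ch_k$ given by Proposition
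\ref{extend}, with $t<\eps_k/2$. Its polygon contains $D_k$.

The disks $K_k$ exhaust $\M$. Indeed, the arcs between consecutive centers of $\ch_k$ have
angle at most $\pi/2^k$. If $q$ lies on the side joining two such centers $\xi,\eta$, then
$$-2d(p_0,q)\le b_\xi(q)+b_\eta(q)=\min(b_\xi+b_\eta),$$
and by (c) the right side tends uniformly to $-\infty$ as $k\to\infty$.

Since $t+\eps_{k+1}<\eps_k$, a solution which is $\eps_{k+1}$-adapted to $\ch_{k+1}$ is
also $\eps_k$-adapted to $\ch_k$, with the same conjugate. By Proposition \ref{exist},
there is a solution $u_m$ which is $\eps_m$-adapted to $\ch_m$. It is then
$\eps_k$-adapted to $\ch_k$ for every $k\le m$, so $|\nabla u_m|\le1/\eps_k$ on $K_k$. By
(e), a subsequence of $u_m-u_m(p_0)$ converges to a solution $u$ on all of $\M$. The
conjugates are bounded at $p_0$, so along a further subsequence they converge to a
conjugate of $u$. Hence $u$ is $\eps_k$-adapted to $\ch_k$ for every $k$, and Corollary
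\ref{small} gives
$$\capa_u(K_1)\le\capa_u(K_k)<1/k\qquad\mbox{for all }k.$$
Thus $\capa_u(K_1)=0$, and the graph of $u$ is conformally $\C$.

A conformal parametrization of this minimal graph is a harmonic map $\C\to\M\times\R$. Its
first component is therefore harmonic, and it is a diffeomorphism onto $\M$ because the
graph is entire.
\end{proof}

\end{document}
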